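\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}

\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\tr}{Tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Kakeya sets of higher rank]%
  {The sharp constant \\ for Kakeya sets of higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}
\baselineskip=16pt

\begin{abstract}
Let $K$ be a smallest subset of $V=\F_q^n$ containing a translate of every
$r$-dimensional subspace. Kopparty, Lev, Saraf, and Sudan proved that
$|V\setminus K|=\Theta(nq^{n-r+1})$ if $r$ is bounded and $r<n\le rq^{r-1}$.
We find the asymptotics: whenever $q$ and $n-r$ tend to infinity, at any
rates, we have $|K|=q^n\exp(-(1+o(1))(n-r)q^{1-r})$, uniformly in $r\ge2$. In
particular, $|V\setminus K|\sim(n-r)q^{n-r+1}$ if also $n-r=o(q^{r-1})$. The
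proof rests on a construction using tangent planes of elliptic quadrics.
\end{abstract}

\maketitle

\section{Introduction and summary of results.}\label{s:intro}

Let $\F_q$ be the field with $q$ elements, and let $1\le r\le n$. A set
$K\subseteq\F_q^n$ is called a \emph{Kakeya set of rank $r$} if every linear
subspace of dimension $r$ (and hence every affine subspace of dimension at
most $r$) can be translated into $K$. We write $\kappa_q^{(n)}(r)$ for the
least size of such a set, and study the asymptotic behaviour of this quantity
for $r\ge2$.

Extending the rank-$1$ estimate of Dvir, Kopparty, Saraf, and Sudan
\cite{dkss}, and improving on Ellenberg, Oberlin, and Tao \cite{eot},
Kopparty, Lev, Saraf, and Sudan \cite[Theorem~1]{klss} showed that
\begin{equation}\label{e:klss-lower}
  \kappa_q^{(n)}(r) \ge \big(1+(q-1)q^{-r}\big)^{-n}q^n
\end{equation}
for all $n\ge r\ge1$ and all $q$. In the other direction, they proved
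\cite[Theorem~4]{klss} that
\begin{equation}\label{e:klss-upper}
  \kappa_q^{(n)}(r) \le
     \Big(1-\frac{q-\delta_q}{2q^r}\Big)^{\lfloor n/(r+1)\rfloor}q^n,
\end{equation}
where $1\le\delta_q\le3$. Thus, if $r\ge2$ is fixed and $n,q$ are large, then
$\ln(q^n/\kappa_q^{(n)}(r))$ is equal to $nq^{1-r}$ times a factor lying,
asymptotically, between $1/(2r+2)$ and $1$.

The case $r=1$ has since been settled, for $n$ fixed and $q$ growing, by Bukh
and Chao \cite{bc}: the least density is $2^{1-n}+o(1)$. For higher rank,
lower bounds have been extended to sets which meet the requirement only
partially \cite{dd,hls}. The constructions of \cite{eot,klss} are still those
used in the recent papers \cite{hls,lund}, and we know of no better ones in
the literature.

Our main result is that the factor in question tends to $1$. No restriction
on the relative size of the three parameters is needed.

\begin{theorem}\label{t:main}
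Let $n>r\ge2$ be integers and $q$ a prime power, and put $k:=n-r$. Then
  $$ \kappa_q^{(n)}(r) = q^n\exp\big(-(1-\eta)\,k\,q^{1-r}\big), $$
where
  $$ \frac1q \le \eta \le
        C\Big(\frac{\ln^2(2k)}{k}+\frac{\ln\ln(2q)}{\ln q}\Big) $$
with an absolute constant $C$.
\end{theorem}

The assumption $r\ge2$ cannot be dropped: for $r=1$ the bound of \cite{bc}
gives $1-\eta\le\ln2$.

Since $(1-\eta)(1-e^{-x})\le1-e^{-(1-\eta)x}\le1-e^{-x}$ for $x\ge0$ and
$0\le\eta\le1$, Theorem~\ref{t:main} gives an asymptotic formula for the size
of the complement.

\begin{corollary}\label{c:complement}
Suppose that $q$ and $n-r$ tend to infinity. Then, uniformly in $r\ge2$,
  $$ q^n-\kappa_q^{(n)}(r)
                     = (1+o(1))\big(1-e^{-(n-r)q^{1-r}}\big)\,q^n. $$
If, in addition, $n-r=o(q^{r-1})$, then
  $$ q^n-\kappa_q^{(n)}(r) = (1+o(1))\,(n-r)\,q^{n-r+1}. $$
\end{corollary}

There is a reformulation in which the rank does not appear. Let $\sigma_q(k)$
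be the largest size of a finite set $S$, in a vector space of any dimension
over $\F_q$, such that no linear map sends $S$ onto $\F_q^k$. Alon,
Dietzfelbinger, Miltersen, Petrank, and Tardos \cite{admpt} studied this
quantity for $q=2$, where it has order $k2^k$. The property of $S$ is not
affected by enlarging the ambient space, and a set $S\subseteq\F_q^{k+r}$ has
it exactly when its complement is a Kakeya set of rank $r$. Letting
$r\to\infty$ in Theorem~\ref{t:main}, we therefore get

\begin{corollary}\label{c:onto}
As $q$ and $k$ tend to infinity, $\sigma_q(k)=(1+o(1))\,k\,q^{k+1}$.
\end{corollary}

We now describe the two halves of Theorem~\ref{t:main}. If $r=o(n)$, then
\eqref{e:klss-lower} already has the right leading term. To cover all $r$, we
use the tensor power trick to replace the exponent $n$ by $n-r$.

\begin{proposition}\label{p:lower}
For all integers $n>r\ge1$ and every prime power $q$,
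  $$ \kappa_q^{(n)}(r) \ge \big(1+(q-1)q^{-r}\big)^{-(n-r)}q^n. $$
\end{proposition}

For $r=1$ this is the theorem of Bukh and Chao \cite{bc}, who proved it by
refining the polynomial method.

The substance of Theorem~\ref{t:main} is in the construction, and the
decisive case is $r=2$.

\begin{theorem}\label{t:planes}
There is an absolute constant $C$ such that, for every integer $n\ge2$ and
prime power $q$, some Kakeya set $K\subseteq\F_q^n$ of rank $2$ satisfies
  $$ q^n-|K| \ge \big(n-2n\log_q n-C\ln^2 n\big)\,q^{n-1}. $$
\end{theorem}

For $n$ fixed and $q$ growing, the coefficient of $q^{n-1}$ here is
$n-O(\ln^2n)$. For comparison, \eqref{e:klss-upper} gives
$\frac12\lfloor n/3\rfloor+o(1)$, while Proposition~\ref{p:lower} shows that
$n-2$ cannot be exceeded.

The sets behind \eqref{e:klss-upper} are obtained from rank-$1$ sets by
lifting and taking products. Ours start from a genuinely two-dimensional
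fact. If $Q$ is a quadratic form on $\F_q^2$ vanishing only at the origin,
then a tangent plane meets the paraboloid $y=Q(t)$ in just one point.
Consequently, the set
\begin{equation}\label{e:model}
  \{(t,y)\in\F_q^2\times\F_q^k\colon y_i\ne Q(t)
                                          \text{ for all } i\in[1,k]\},
\end{equation}
which has density $(1-1/q)^k$, contains all but at most $k$ points of a
translate of every plane that projects onto the first factor. It remains to
restore the points of tangency and to accommodate the other planes. Simply
adding the missing points is not an option, since they make up most of the
complement of \eqref{e:model}. We show that, with a few auxiliary
coordinates, they can all be steered into a small part of the deleted
quadrics. Deleting quadrics and putting back a small random set is also the
scheme of Tao's construction of Nikodym sets \cite{tao}, although the
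geometry there is that of lines.

Finally, we consider the situation where $q$ and $r$ are fixed and $n$ grows.
It is observed in \cite[Section~6]{klss} that the limit
  $$ \gamma_q(r) := \lim_{n\to\infty}
                              \frac1n\,\ln\frac{q^n}{\kappa_q^{(n)}(r)} $$
exists. Two problems are posed there: to find it, and to improve on the
universal set construction \cite[Theorem~10]{klss}, which gives
$\gamma_q(r)\ge q^{-r}\ln q$. In this regime the points of tangency are
cheaper to handle, and the error term is much smaller than in
Theorem~\ref{t:main}.

\begin{theorem}\label{t:limit}
For every integer $r\ge2$ and prime power $q$,
  $$ \gamma_q(r) \ge \beta_q\,q^{-r}, \quad\text{where}\quad
       \beta_q := (q^2-1)\ln\Big(1+\frac1q\Big)-\ln q. $$
\end{theorem}

As $\ln(1+1/q)>1/(q+1)$, combining this with \eqref{e:klss-lower} yields

\begin{corollary}\label{c:limit}
For every integer $r\ge2$ and prime power $q$,
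  $$ q-1-\ln q < q^r\gamma_q(r) < q-1. $$
In particular,
$\lim_{n\to\infty}\big(\kappa_q^{(n)}(2)\big)^{1/n}=q-1+O(q^{-1}\ln q)$.
\end{corollary}

We have $\beta_3>1.2>\ln3$, and $\beta_q>q-1-\ln q>\ln q$ for $q\ge4$. Hence
Theorem~\ref{t:limit} gives sets exponentially smaller than the universal
ones for all $q\ge3$ and $r\ge2$.

Proposition~\ref{p:lower} and Theorem~\ref{t:planes} are proved in
Sections~\ref{s:lower} and~\ref{s:planes}, and Theorem~\ref{t:main} is
derived from them in Section~\ref{s:main}. Theorem~\ref{t:limit} is proved in
Section~\ref{s:limit}, and Section~\ref{s:conclusion} records what remains
open. The Appendix contains the proof of a known lemma used in
Section~\ref{s:planes}.

\section{Proof of Proposition \ref{p:lower}.}\label{s:lower}

Write $\F_q^n=T\times W$ with $T=\F_q^r$ and $W=\F_q^{n-r}$. Let $K$ be a
Kakeya set of rank $r$ in this space, and put
$K_t:=\{w\in W\colon(t,w)\in K\}$. If $A\colon T\to W$ is linear, then $K$
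contains a translate of the graph of $A$; that is, there exists $b(A)\in W$
with
  $$ At+b(A)\in K_t \quad\text{for all } t\in T. $$

Fix an integer $m\ge1$, let $J:=T\times[1,m]$, and consider the set
  $$ K^* := \bigcup_{t\in T}\ \prod_{(s,j)\in J}K_{s+t}\ \subseteq\ W^J. $$
Any $r$-dimensional subspace of $W^J$ has the form
$\{(A_{s,j}t)_{(s,j)\in J}\colon t\in T\}$ with linear maps
$A_{s,j}\colon T\to W$. The vector with the components $A_{s,j}s+b(A_{s,j})$
translates this subspace into $K^*$, so that $K^*$ is a Kakeya set of rank
$r$.

Put $\lambda:=q/(1+(q-1)q^{-r})$. By \eqref{e:klss-lower}, applied to $K^*$,
and the inequality between the arithmetic and geometric means,
  $$ \lambda^{(n-r)mq^r} \le |K^*| \le q^r\prod_{s\in T}|K_s|^m
                                    \le q^r\big(q^{-r}|K|\big)^{mq^r}. $$
Taking roots of order $mq^r$ and letting $m\to\infty$, we obtain
$|K|\ge q^r\lambda^{n-r}$, as required. \qed

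\section{Proof of Theorem \ref{t:planes}.}\label{s:planes}

We identify $\F_q^2$ with the field $\F_{q^2}$ by a choice of basis, and for
$t\in\F_{q^2}$ we write $\bar t:=t^q$, $\tr(t):=t+\bar t$, and
$Q(t):=t\bar t$. Thus $Q$ is a quadratic form on $\F_q^2$ vanishing only at
$0$, every linear form on $\F_q^2$ can be written as $t\mapsto\tr(\bar at)$
with $a\in\F_{q^2}$, and
\begin{equation}\label{e:polar}
  Q(t+a) = Q(t)+\tr(\bar at)+Q(a).
\end{equation}

We need four lemmas. The first says that a suitable translate of a plane
meets a paraboloid either in at most one point or, in a degenerate case,
within a parabola.

\begin{lemma}\label{l:sections}
Let $u,v,y$ be linear forms on a two-dimensional space $L$ over $\F_q$, and
for $c\in\F_q$ let
  $$ E(c) := \{p\in L\colon u(p)\ne0,\ Q(u(p),v(p))=y(p)+c\}. $$
\begin{itemize}
\item[(i)] If $u$ and $v$ are linearly independent, then $|E(c)|\le1$ for
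  some $c$.
\item[(ii)] If $u$ and $v$ are linearly dependent, then there exist
  $c\in\F_q$ and $p',p''\in L$ such that $p=u(p)p'+u(p)^2p''$ for all
  $p\in E(c)$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (i) we use $t=(u(p),v(p))$ as a coordinate on $L$ and write
$y=\tr(\bar at)$. By \eqref{e:polar} we have $Q(t)-y=Q(t-a)-Q(a)$, so for
$c=-Q(a)$ the only possible element of $E(c)$ is $t=a$.

In case (ii) there is nothing to prove if some $E(c)$ is empty. We can thus
assume that $u\ne0$, so that $v$ is a multiple of $u$, and $Q(u,v)=\mu u^2$
with $\mu\in\F_q$. If $y$ is also a multiple of $u$, then $\mu u^2-y$ takes
at most $q-1$ values at the points with $u\ne0$, and again some $E(c)$ is
empty. Otherwise, let $p_1,p_2$ be the basis of $L$ dual to $u,y$. For
$p\in E(0)$ we then have $p=u(p)p_1+y(p)p_2=u(p)p_1+u(p)^2\mu p_2$.
\end{proof}

The next lemma will ensure that the degenerate case occurs for only a few of
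the paraboloids at a time. It is the two-dimensional case of a rank condenser
construction \cite{fs,gk}; a proof is given in the Appendix.

\begin{lemma}\label{l:condenser}
If $2\le d<q$ and $1\le\ell<q$, then there are non-zero linear forms
$u_i,v_i$ $(i\in[1,\ell])$ on $\F_q^d$ with the following property. For every
two-dimensional subspace of $\F_q^d$, the restrictions of $u_i$ and $v_i$ to
it are linearly dependent for fewer than $2d$ indices $i$.
\end{lemma}

To deal with the parabolas we complete a square, in the manner of the
rank-$1$ constructions of \cite{mt,ss}. For $s\in\F_q$ let
  $$ I(s) := \{\xi^2+s^2\xi\colon\xi\in\F_q\}. $$

\begin{lemma}\label{l:parabolas}
If $s\ne0$, then $|I(s)|\le(q+1)/2$. Furthermore, for any polynomials $g,h$
over $\F_q$ of degree at most $2$, there exist $b,c\in\F_q$ such that
  $$ s\,(g(s)+b)+(h(s)+c)\in I(s) \quad\text{for all } s\in\F_q. $$
\end{lemma}

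\begin{proof}
The value of $\xi^2+s^2\xi$ is preserved by the involution
$\xi\mapsto-s^2-\xi$, which for $s\ne0$ has at most one fixed point. This
gives the first assertion.

For the second, write $Xg(X)+h(X)=a_3X^3+a_2X^2+a_1X+a_0$ and put
$\theta:=a_2-a_3^2$. For $\xi=a_3s+\theta$ we have
  $$ \xi^2+s^2\xi = a_3s^3+a_2s^2+2a_3\theta s+\theta^2, $$
so that $b:=2a_3\theta-a_1$ and $c:=\theta^2-a_0$ have the required property.
\end{proof}

The isolated points will be handled by a variant of the universal sets of
Alon, Bukh, and Sudakov \cite{abs}.

\begin{lemma}\label{l:points}
Let $n\ge3$ and $1\le\ell\le n$ be integers, and $G$ a finite abelian group
with $|G|\ge n^{2n}$. There are sets $U_1,\ldots,U_\ell\subseteq G$ with
$|U_1|+\dotsb+|U_\ell|\le2|G|$ such that for any $g_1,\ldots,g_\ell\in G$,
some $g\in G$ satisfies $g+g_i\in U_i$ for all $i\in[1,\ell]$.
\end{lemma}

\begin{proof}
Put each element of $G$ into each of the sets $U_i$ with probability $1/n$,
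all choices being independent. By Markov's inequality, the bound on the total
size fails with probability at most $1/2$.

For $g_1,\ldots,g_\ell$ fixed, each $g\in G$ is suitable with probability
$n^{-\ell}\ge|G|^{-1/2}$. These $|G|$ events are independent, as they depend
on disjoint sets of choices. Hence, writing $x:=\ln|G|$, the probability that
no $g$ is suitable is at most $\exp(-e^{x/2})$. Since $x\ge2n$, the number of
$\ell$-tuples is $e^{\ell x}\le\exp(x^2/2)$. As $e^{x/2}>x^2/2+1$ for
$x\ge6$, the probability that some $\ell$-tuple has no suitable $g$ is less
than $1/e$. Thus both requirements are met with positive probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:planes}]
Let
  $$ d := \lceil3\ln n\rceil, \quad m := \lceil2n\log_qn\rceil, \quad
     \ell := n-d-4d^2-m, $$
so that $\ell=n-2n\log_qn-O(\ln^2n)$. If $n^2>q$ or $\ell\le0$, then the
assertion holds, for a suitable $C$, with $K=\F_q^n$. We therefore assume
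that $n^2\le q$ and $\ell\ge1$; in particular, $n>4d^2$ and $2d\ell<q$. It
suffices to construct a Kakeya set $K$ of rank $2$ with
\begin{equation}\label{e:goal}
  q^n-|K| \ge (\ell-8)\,q^{n-1}.
\end{equation}

We write the elements of $\F_q^n$ as quadruples
  $$ (x,y,z,w)\in\F_q^d\times\F_q^\ell\times\F_q^{4d^2}\times\F_q^m. $$
Let $u_i,v_i$ be the forms on $\F_q^d$ given by Lemma~\ref{l:condenser}, and
let $U_i\subseteq\F_q^m$ be the sets given by Lemma~\ref{l:points}. Choose
linear forms $\varphi_{ij},\psi_{ij}$ $(i\in[1,\ell],\ j\in[1,d])$ on
$\F_q^{4d^2}$, any $4d^2$ or fewer of which are linearly independent. For
instance, one can take the forms $z\mapsto\sum_\nu z_\nu\alpha^{\nu-1}$ for
$2d\ell$ distinct elements $\alpha\in\F_q$. Finally, by the construction in
\cite{ss} (see \cite[(2)]{klss}), there is a rank-$1$ Kakeya set
$K_1\subseteq\F_q^d$ with $|K_1|\le q((q+1)/2)^{d-1}+q^{d-1}$. Since
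\begin{equation}\label{e:small}
  \Big(\frac{q+1}{2q}\Big)^d \le \Big(\frac23\Big)^d \le \frac1n,
\end{equation}
the density of $K_1$ is at most $2/n+1/q$.

We call an index $i\in[1,\ell]$ \emph{active} at $(x,z,w)$ if all of the
following hold:
\begin{itemize}
\item[(a)] $x\notin K_1$;
\item[(b)] $u_i(x)\ne0$;
\item[(c)] $u_i(x)\varphi_{ij}(z)+\psi_{ij}(z)\notin I(u_i(x))$ for at least
  one $j\in[1,d]$;
\item[(d)] $w\notin U_i$.
\end{itemize}
Our set is
  $$ K := \{(x,y,z,w)\colon y_i\ne Q(u_i(x),v_i(x))
                       \text{ for every $i$ active at } (x,z,w)\}. $$

We first verify \eqref{e:goal}. Choose $(x,z,w)$ uniformly at random, and let
$a$ be the number of active indices. For a given $i$, condition (a) fails
with probability at most $2/n+1/q$, and (b) fails with probability $1/q$.
For each fixed $x$, the $d$ forms $u_i(x)\varphi_{ij}+\psi_{ij}$
$(j\in[1,d])$ are linearly independent. Hence, by Lemma~\ref{l:parabolas} and
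\eqref{e:small}, the probability that (b) holds and (c) fails is at most
$1/n$. The expected number of indices violating (d) is at most $2$.
Altogether, the expectation of $a$ is at least
  $$ \ell-\ell\Big(\frac3n+\frac2q\Big)-2 \ge \ell-7. $$
For $(x,z,w)$ given, the proportion of those $y$ with $(x,y,z,w)\notin K$ is
  $$ 1-\Big(1-\frac1q\Big)^a \ge \frac aq-\frac{a^2}{2q^2}
                                                      \ge \frac{a-1}q, $$
because $a^2\le n^2\le q$. Averaging gives \eqref{e:goal}.

It remains to show that every two-dimensional subspace $L\le\F_q^n$ can be
translated into $K$. We denote the components of $p\in L$ by
$x(p),y(p),z(p),w(p)$. If $\dim x(L)\le1$, then $x(L)$ can be translated into
$K_1$. On the corresponding translate of $L$ condition (a) fails everywhere,
and so this translate lies in $K$.

Suppose now that $\dim x(L)=2$. We find a translation vector of the form
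$(0,y^0,z^0,w^0)$, choosing its components in turn. Call $i$ \emph{singular}
if $u_i$ and $v_i$ are linearly dependent on $x(L)$, and \emph{regular}
otherwise; there are fewer than $2d$ singular indices.

For each $i$ we apply Lemma~\ref{l:sections} to the forms $u_i(x(p))$,
$v_i(x(p))$, and $y_i(p)$ on $L$, and take for $y_i^0$ the constant $c$ that
it provides. Let
  $$ E_i := \{p\in L\colon u_i(x(p))\ne0,\
                       Q(u_i(x(p)),v_i(x(p)))=y_i(p)+y_i^0\}. $$
These sets do not depend on $z^0$ and $w^0$.

If $i$ is singular, then by Lemma~\ref{l:sections}\,(ii) there are
polynomials $g_{ij},h_{ij}$ $(j\in[1,d])$ of degree at most $2$ such that
  $$ \varphi_{ij}(z(p))=g_{ij}(s) \quad\text{and}\quad
     \psi_{ij}(z(p))=h_{ij}(s) $$
whenever $p\in E_i$ and $s=u_i(x(p))$. Let $b_{ij},c_{ij}$ be the constants
which Lemma~\ref{l:parabolas} associates with $g_{ij},h_{ij}$. We choose
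$z^0$ so that
  $$ \varphi_{ij}(z^0)=b_{ij} \quad\text{and}\quad \psi_{ij}(z^0)=c_{ij} $$
for all singular $i$ and all $j\in[1,d]$. This is possible since there are
fewer than $4d^2$ equations, and their left-hand sides are therefore linearly
independent. With this choice, if $i$ is singular and $p\in E_i$, then (c)
fails for $x=x(p)$ and $z=z(p)+z^0$.

If $i$ is regular, then $|E_i|\le1$. Hence Lemma~\ref{l:points} supplies
$w^0$ such that $w(p)+w^0\in U_i$ whenever $i$ is regular and $p\in E_i$.

Assume that $p+(0,y^0,z^0,w^0)\notin K$ for some $p\in L$. Then there is an
index $i$, active at $(x(p),z(p)+z^0,w(p)+w^0)$, with
$y_i(p)+y_i^0=Q(u_i(x(p)),v_i(x(p)))$. By (b) we have $p\in E_i$. But then
(c) fails if $i$ is singular, and (d) fails if $i$ is regular. This
contradiction completes the proof.
\end{proof}

\section{Proof of Theorem \ref{t:main}.}\label{s:main}

By the \emph{defect} of a subset of a finite vector space we mean the density
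of its complement. The lifting of Ellenberg, Oberlin, and Tao
\cite[Remark~4.19]{eot} raises the rank of a Kakeya set by $1$, adding one
dimension and dividing the defect by $q$. We use the fact that as many as
$q-1$ sets can share the same new dimension.

\begin{lemma}\label{l:gluing}
Let $1\le j\le q-1$, and for each $i\in[1,j]$ let $K_i$ be a Kakeya set of
rank $r$ and defect $\delta_i$ in a vector space $V_i$ over $\F_q$. Then
$\F_q\times V_1\times\dotsb\times V_j$ contains a Kakeya set of rank $r+1$
and defect $(\delta_1+\dotsb+\delta_j)/q$.
\end{lemma}

\begin{proof}
Fix distinct non-zero elements $s_1,\ldots,s_j\in\F_q$. Let $K$ be obtained
from the whole space by deleting, for each $i$, the points
$(s,x_1,\ldots,x_j)$ with $s=s_i$ and $x_i\notin K_i$. Its defect is as
stated.

Let $L$ be a subspace of dimension $r+1$. If the coordinate $s$ vanishes on
$L$, then $L\subseteq K$. Otherwise, the points of $L$ with $s=s_i$ form an
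affine subspace of dimension $r$, whose projection to $V_i$ is translated
into $K_i$ by some $b_i\in V_i$. Then $(0,b_1,\ldots,b_j)+L\subseteq K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Proposition~\ref{p:lower} gives
$\kappa_q^{(n)}(r)\ge q^n\exp(-k(q-1)q^{-r})$, which is the inequality
$\eta\ge1/q$. Since $\eta\le1$ trivially, in proving the upper bound on
$\eta$ we may assume that $k$ and $q$ exceed a large absolute constant.

Let
  $$ \mu := \min\{k,\ln^2q\}, \quad M := \lceil k/\mu\rceil, \quad
     n_0 := \lfloor k/M\rfloor-1. $$
Then $\mu/2\le k/M\le\mu$, and consequently
  $$ \mu/3\le n_0\le\mu \quad\text{and}\quad M(n_0+1)\le k<M(n_0+2). $$
Let $K_0\subseteq\F_q^{n_0}$ be the set given by Theorem~\ref{t:planes}, and
$\delta_0$ its defect. We have
\begin{equation}\label{e:total}
  M\delta_0 \ge \frac kq\cdot\frac{q\delta_0}{n_0+2}
     \ge \frac kq\,\Big(1-O\Big(\frac{\ln^2\mu}{\mu}
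                                       +\frac{\ln\mu}{\ln q}\Big)\Big).
\end{equation}

Starting with a list of $M$ copies of $K_0$, we perform the following
operation $r-2$ times: split the list into as few groups of at most $q-1$
sets as possible, and replace each group by the single set provided by
Lemma~\ref{l:gluing}. After the $i$th step the list consists of
$M_i:=\lceil M/(q-1)^i\rceil$ Kakeya sets of rank $i+2$. That step divides
the sum of the defects by $q$ and increases the sum of the ambient dimensions
by $M_i$. We thus end up with Kakeya sets of rank $r$ whose defects add up to
$M\delta_0q^{2-r}$, in spaces of total dimension
  $$ Mn_0+\sum_{i=1}^{r-2}M_i \le Mn_0+\frac M{q-2}+r-2 < k+r = n. $$

Let $K\subseteq\F_q^n$ be the product of these sets and a full space of the
remaining dimension. It is a Kakeya set of rank $r$, since the projections of
a subspace to the factors can be translated independently. From
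$1-\delta\le e^{-\delta}$ we get
  $$ |K| \le q^n\exp\big(-M\delta_0q^{2-r}\big). $$
By \eqref{e:total} and the definition of $\mu$, it follows that
  $$ \eta = O\Big(\frac{\ln^2\mu}{\mu}+\frac{\ln\mu}{\ln q}\Big)
          = O\Big(\frac{\ln^2k}{k}+\frac{\ln\ln q}{\ln q}\Big), $$
as required.
\end{proof}

\section{Proof of Theorem \ref{t:limit}.}\label{s:limit}

We begin with $r=2$, keeping the notation $Q$, $\tr$, and $\bar t$ of
Section~\ref{s:planes}. Let $n=q^2M$, where $M$ is a large integer. Call a
vector in $\F_{q^2}^n$ \emph{balanced} if every element of $\F_{q^2}$ occurs
exactly $M$ times among its coordinates. There are at most $(n+1)^{q^2}$
possible lists of multiplicities, and the balanced one has the largest
multinomial coefficient. Thus the balanced vectors have density at least
$(n+1)^{-q^2}$.

Choose $\lfloor2n(n+1)^{q^2}\ln q\rfloor+1$ vectors $c\in\F_{q^2}^n$
independently and uniformly at random. For a given $a\in\F_{q^2}^n$, the
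probability that none of the vectors $a+c$ is balanced is less than
$q^{-2n}$. Hence there is a set $D\subseteq\F_{q^2}^n$, of size bounded by a
polynomial in $n$, such that for every $a\in\F_{q^2}^n$ the vector $a+c$ is
balanced for some $c\in D$.

Let $B$ be the set of vectors in $\F_q^n$ with exactly $M$ zero coordinates,
and let
  $$ K := \bigcup_{t\in\F_{q^2}}\ \bigcup_{c\in D}
               \Big(B-\big(Q(t)+\tr(\bar c_it)\big)_{i=1}^n\Big). $$
A two-dimensional subspace of $\F_q^n$ has the form
$\{(\tr(\bar a_it))_{i=1}^n\colon t\in\F_{q^2}\}$ with $a\in\F_{q^2}^n$.
Choose $c\in D$ with $a+c$ balanced. By \eqref{e:polar},
  $$ \tr(\bar a_it)+Q(a_i+c_i) = Q(t+a_i+c_i)-Q(t)-\tr(\bar c_it), $$
and for each $t$ exactly $M$ of the values $Q(t+a_i+c_i)$ are zero. Thus the
vector $(Q(a_i+c_i))_{i=1}^n$ translates the subspace into $K$, and $K$ is a
Kakeya set of rank $2$.

To estimate $|B|$, consider the probability measure on $\F_q$ giving mass
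$q^{-2}$ to $0$ and mass $(q+1)q^{-2}$ to every other element. Under the
product measure each point of $B$ has mass $q^{-2n}(q+1)^{n-M}$, whence
  $$ |B| \le q^{2n}(q+1)^{-(n-M)} = q^ne^{-\beta_qM}. $$
Since $|K|\le q^2|D||B|$, letting $M\to\infty$ gives
$\gamma_q(2)\ge\beta_qq^{-2}$.

It now suffices to show that $\gamma_q(r+1)\ge\gamma_q(r)/q$, for which we
adapt the proof of \cite[Lemma~9]{klss}. Let $K\subseteq\F_q^n$ be a Kakeya
set of rank $r$, and put
  $$ K' := \{(x_1,\ldots,x_q)\in(\F_q^n)^q\colon
                                     x_i\in K \text{ for some } i\}. $$
An $(r+1)$-dimensional subspace $L$ of $(\F_q^n)^q$ is a union of affine
subspaces $L_1,\ldots,L_q$ of dimension $r$. If $b_i$ translates the
projection of $L_i$ to the $i$th factor into $K$, then
$(b_1,\ldots,b_q)+L\subseteq K'$. So $K'$ is a Kakeya set of rank $r+1$ in
dimension $qn$, and its density is at most $q$ times that of $K$. Taking $K$
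of the least size and letting $n\to\infty$ completes the proof. \qed

\section{Conclusion.}\label{s:conclusion}

For every rank $r\ge2$, the lower bound coming from the method of
multiplicities gives the correct leading term of
$\ln(q^n/\kappa_q^{(n)}(r))$ as soon as both the field and the codimension
$k=n-r$ are large. We have not determined the constant when one of these two
parameters stays bounded.

Suppose first that $k$ and $r\ge2$ are fixed and $q$ grows. By
Theorem~\ref{t:main}, the ratio $(q^n-\kappa_q^{(n)}(r))/q^{k+1}$ eventually
lies between $k-O(\ln^2(2k))$ and $k$. We do not know whether it tends to
$k$; for $k=1$, \eqref{e:klss-upper} and Proposition~\ref{p:lower} only place
it between $1/2+o(1)$ and $1$. The set \eqref{e:model} shows that $k$ is
attained in the limit if one may ignore a proportion $O(1/q)$ of the planes,
and $k$ points on each of the others. A proof of a smaller constant would
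therefore have to be sensitive to such exceptions.

If, instead, $q$ is fixed, then Corollary~\ref{c:limit} determines
$\gamma_q(r)$ only up to a factor $1+O(q^{-1}\ln q)$, and neither of the two
bounds is exact in general. Indeed, for $q=2$ one can use an averaging
argument from \cite{admpt}: if $A\subseteq\F_2^n$ has density $\alpha$, then
$A\cap(A+v)$ has density at most $\alpha^2$ for some $v$. Applying this $r$
times to a Kakeya set of rank $r$ and density $\alpha$ leaves a non-empty
set, so that $\alpha^{2^r}\ge2^{-n}$. Together with the universal set
construction, this gives $\gamma_2(r)=2^{-r}\ln2$. For large $q$ the natural
question is whether the term $\ln q$ in Theorem~\ref{t:limit}, which is the
cost of the points of tangency, is necessary.

\section*{Appendix: proof of Lemma \ref{l:condenser}.}

We follow the folded Wronskian argument of \cite{gk}. Identify $\F_q^d$ with
the space of polynomials over $\F_q$ of degree less than $d$. Let $\omega$
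generate the multiplicative group of $\F_q$, let
$\alpha_1,\ldots,\alpha_\ell$ be distinct elements of $\F_q$, and put
$u_i(f):=f(\alpha_i)$ and $v_i(f):=f(\omega\alpha_i)$. These forms are
non-zero.

A two-dimensional subspace has a basis consisting of monic polynomials $f,g$
of degrees $a<b<d$. The restrictions of $u_i$ and $v_i$ to it are linearly
dependent exactly when $\alpha_i$ is a root of
  $$ f(X)g(\omega X)-f(\omega X)g(X). $$
This polynomial has degree $a+b<2d$: its coefficient of $X^{a+b}$ is
$\omega^b-\omega^a$, which is non-zero because $0<b-a<q-1$. Hence it has
fewer than $2d$ roots. \qed

\end{document}
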